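\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\H{\mathbb{H}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\ka{\kappa}
\def\eps{\varepsilon}
\def\Up{\Upsilon}
\def\hf{\hat f}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Endpoint Besov regularity and the exact modulus\\ of continuity of SLE trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\ka>0$ we determine exactly which Besov spaces $W^{\delta,q}$ contain the SLE$_\ka$ trace in its half-plane capacity parametrization. At positive times the critical smoothness is attained if and only if $q$ exceeds an explicit number $q_*$. In particular, for $\ka\ne8$ the critical H\"older exponent $\alpha_*$ is attained. We also show that, for non-increasing $\phi$, the function $h^{\alpha_*}\phi(\log 1/h)$ is a modulus of continuity if and only if $\int^\infty x^{-3/2}\phi(x)^{-q_*}dx<\infty$. This test holds for $\ka=8$ as well.
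\end{abstract}

\section{Introduction}

Chordal SLE$_\ka$ is generated by a continuous curve $\gamma$ \cite{RS05,LSW04}, which we always parametrize by half-plane capacity. By \cite{Lind08,JVL11}, the supremum of its H\"older exponents on compact subsets of $(0,\infty)$ is
\[
\alpha_*=1-\frac{\ka}{24+2\ka-8\sqrt{8+\ka}} .
\]
Friz and Tran \cite{FT17} derived both H\"older and variation regularity from the finiteness of the Besov seminorms
\[
\|\gamma\|_{W^{\delta,q};[a,b]}=\Big(\int_a^b\!\!\int_a^b\frac{|\gamma(t)-\gamma(s)|^q}{|t-s|^{1+\delta q}}\,ds\,dt\Big)^{1/q}.
\]
Combined with Sobolev embedding, their main theorem gives finiteness for $a>0$ and $\delta<\delta_*(q)$, where
\[
q_*=\frac{\sqrt{8+\ka}\,(\sqrt{8+\ka}-2)^2}{\ka},\qquad
\delta_*(q)=\begin{cases}1-\dfrac{\ka}{4+\ka+\sqrt{(4+\ka)^2-8\ka q}},& q\le q_*,\\[3mm] \alpha_*+1/q,& q\ge q_*.\end{cases}
\]

Logarithmic refinements came later. For $\ka\neq8$, Yuan \cite{Yuan} obtained the modulus of continuity $h^{\alpha_*}(\log\frac1h)^{1/q_*}(\log\log\frac1h)^{1/q_*+\eps}$. He left its optimality open, and expected that $\gamma$ is not $\alpha_*$-H\"older. For $\ka=8$, where $\alpha_*=0$ and $q_*=2$, Kavvadias, Miller and Schoug \cite{KMS} showed that the modulus is $(\log\frac1h)^{-1/4+o(1)}$, and \cite{Yuan} gives the upper bound $(\log\frac1h)^{-1/4}(\log\log\frac1h)^{2+\eps}$ away from the boundary. The optimal variation, and the optimal modulus in the natural parametrization, were found by Holden and Yuan \cite{HY}.

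Our first result decides every pair $(\delta,q)$.

\begin{thm}\label{thm:besov}
Let $\ka>0$, $q\in[1,\infty)$, $\delta\in(0,1)$ and $0<a<b<\infty$. Then $\|\gamma\|_{W^{\delta,q};[a,b]}$ is a.s.\ finite if
\begin{equation}\label{e:cond}
\delta<\delta_*(q),\qquad\text{or}\qquad \delta=\delta_*(q)\ \text{ and }\ q>q_*,
\end{equation}
and is a.s.\ infinite otherwise. The seminorm on $[0,b]$ is a.s.\ finite if \eqref{e:cond} holds and $\delta<\frac12+\frac1q$, and is a.s.\ infinite otherwise. When finite, the seminorm on $[0,b]$ has moments of all positive orders below $\min(q,q_*)$.
\end{thm}

For continuous $x$ and $\delta>1/q$ one has the classical embedding
\begin{equation}\label{e:morrey}
|x(t)-x(s)|\le C|t-s|^{\delta-1/q}\|x\|_{W^{\delta,q};[s,t]} .
\end{equation}
So, contrary to the expectation above, the critical H\"older exponent is attained.

\begin{corollary}
Let $\ka\ne8$. Almost surely $\gamma$ is $\alpha_*$-H\"older on compact subsets of $(0,\infty)$. If moreover $\ka>1$, its $\alpha_*$-H\"older norm on $[0,b]$ has moments of all positive orders below $q_*$.
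\end{corollary}

Our second result identifies the modulus exactly.

\begin{thm}\label{thm:mod}
Let $\ka>0$, let $\phi:[1,\infty)\to(0,\infty)$ be non-increasing, and let $0<a<b<\infty$. (If $\ka>1$, then $a=0$ is allowed.) Almost surely,
\[
\lim_{h\downarrow0}\ \sup_{\substack{s,t\in[a,b]\\0<|t-s|\le h}}\frac{|\gamma(t)-\gamma(s)|}{|t-s|^{\alpha_*}\,\phi(\log\frac1{|t-s|})}
=\begin{cases}0&\text{if }\int_1^\infty x^{-3/2}\phi(x)^{-q_*}dx<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{thm}

For example, $h^{\alpha_*}(\log\frac1h)^{-1/(2q_*)}(\log\log\frac1h)^{\theta}$ is a modulus of continuity exactly when $\theta>1/q_*$. For SLE$_8$, the function $(\log\frac1h)^{-1/4}(\log\log\frac1h)^\theta$ is one exactly when $\theta>1/2$.

\medskip
Let us describe the method. As in \cite{JVL12,Yuan}, we follow points under the forward flow and use its one-point martingales. In a suitable clock these are exactly the exponential martingales of one Brownian motion. The Whitney boxes near the tip then behave like the particles of a branching random walk, with $q_*$ as critical inverse temperature. For branching random walks the analogue of Theorem \ref{thm:mod} is the integral test of Hu \cite{Hu15}, which builds on \cite{HS09,AS14}. We borrow from these papers the barriers and the truncated second moment method.

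SLE has no independent subtrees. In their place we use a deterministic bound on a conditional expectation (Proposition \ref{p:second}), so that no two-point estimate is needed when $\ka\ne8$. For $\ka=8$ the large increments come from narrow bottlenecks, as in \cite{KMS}. To count these without a logarithmic loss we combine a two-point supermartingale with the ball-filling estimates of \cite{GHM20,KMS}.

\section{Martingales of the forward flow}

Let $U=\sqrt\ka B$, with filtration $(\cF_t)$, and let $g_t:H_t\to\H$ solve $\partial_tg_t=2/(g_t-U_t)$. Put $f_t=g_t^{-1}$ and $\hf_t=f_t(\cdot+U_t)$. We write $\gamma^t$ for the trace driven by $U_{t+\cdot}-U_t$, so that $\gamma(t+s)=\hf_t(\gamma^t(s))$. Constants may depend on $\ka$ and on the fixed exponents. For $z\in\H$ and $t$ less than the swallowing time $T_z$, set
\[
Z_t=X_t+iY_t=g_t(z)-U_t,\qquad S_t=\frac{Y_t}{|Z_t|},\qquad \Lambda_t=\log\frac1{S_t},\qquad \Up_t=\frac{Y_t}{|g_t'(z)|}.
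\]
With $d_t(w)=\Imag w\,|\hf_t'(w)|$ we have $\Up_t=d_t(Z_t)$. Under the substitution $x+iy=Z_t(z)$, area transforms as
\begin{equation}\label{e:area}
\Up_t(z)^{-2}\,dA(z)=y^{-2}\,dx\,dy .
\end{equation}
With $\dist_\H$ the hyperbolic distance, Koebe's theorems give
\begin{equation}\label{e:koebe}
\tfrac12\Up_t(z)\le\dist(z,\partial H_t)\le2\Up_t(z),\qquad |\log d_t(w)-\log d_t(w')|\le2\dist_\H(w,w').
\end{equation}
On the \emph{Whitney disc} $B(z,\Up_t(z)/8)$, the function $Y_t$ is within a factor $2$ of its value at $z$, and $S_t,\Up_t$ are within a factor $3$.

\begin{lemma}[{\cite[Lemma 3.5]{JVL11}}]\label{l:dist}
If $0\le t-s\le y^2$ and $\Imag w=y$, then $|f_t'(w)|\asymp|f_s'(w)|$ and $|f_t(w)-f_s(w)|\lesssim y|f_s'(w)|$.
\end{lemma}

Define
\[
u_t=\ka\int_0^t\frac{1-S^2}{|Z|^2}\,ds,\qquad \ell_t=\frac\ka2\int_0^t\frac{S^2}{|Z|^2}\,ds,\qquad \beta^0_t=\int_0^t\frac{X}{|Z|^2}\,dU .
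\]
Then $\langle\beta^0\rangle=u$, and the Loewner equation and It\^o's formula give
\begin{equation}\label{e:flow}
\log\frac{\Up_0}{\Up}=\frac8\ka\ell,\qquad \log\frac{Y_0}Y=\frac2\ka(u+2\ell),\qquad \Lambda-\Lambda_0=\ell-\beta^0+\Big(\frac4\ka-\frac12\Big)u .
\end{equation}
As $t\uparrow T_z$ we have $Y\to0$. (If $T_z=\infty$, use $|Z_t|^2=O(t\log\log t)$.) If $u$ stayed bounded, then \eqref{e:flow} would give $\ell\to\infty$ and $S\to0$, hence $du/d\ell\to\infty$, which is absurd. So $u$ increases strictly to $\infty$. We call it the \emph{clock} of $z$ and denote its inverse by $t_z(u)$. Square brackets, as in $Y[u]$, denote values at time $t_z(u)$. Thus $\beta^0[\cdot]$ is a standard Brownian motion.

Let $r_*=4(\sqrt{8+\ka}-2)/\ka$. For $0<r\le r_*$ put, as in \cite{FT17},
\[
q(r)=\Big(1+\frac\ka4\Big)r-\frac{\ka r^2}8,\qquad \zeta=r-\frac{\ka r^2}8,
\]
and also
\[
\chi=\frac8\ka-r,\qquad\lambda=\frac8\ka+r,\qquad\mu=\frac12+\frac4\ka-r,\qquad \nu=\frac{r_*-r}2\Big(r_*+r+\frac{16}\ka\Big).
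\]
The following facts are elementary. The function $q(r)$ increases from $0$ to $q_*>1$, and
\[
\delta_*(q(r))=\frac{q(r)+\zeta}{2q(r)},\qquad 2\alpha_*q_*=q_*+\zeta(r_*)-2,\qquad \zeta\le\min(\chi,2/\ka).
\]
We have $\alpha_*<1/2$ exactly when $\ka>1$. Finally $\mu>0$, unless $\ka=8$ and $r=r_*=1$.

Consider the well-known local martingale (see \cite{SW05,JVL12})
\[
M=\Up^{q(r)-2}\,Y^{2-q(r)-\zeta}\,S^\chi,\qquad M_0=|z|^{-\zeta}S_0^{\chi-\zeta}\le|z|^{-\zeta},
\]
and put $V=-\log(\Up^2M)$. By \eqref{e:flow}, $M=M_0\exp(\chi\beta^0-\chi^2u/2)$. Weighting by $M[u]/M_0$ therefore defines a law $\P_z$ for the evolution up to $T_z$, under which $\beta=\beta^0-\chi u$ is a Brownian motion in the clock $u$. For stopping times $\tau$ and $\cF_\tau$-measurable $F\ge0$,
\begin{equation}\label{e:tilt}
\E[M_\tau F;\tau<T_z]=M_0\,\E_z[F;\tau<T_z].
\end{equation}
Rearranging \eqref{e:flow} gives
\begin{equation}\label{e:V}
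\Lambda-\Lambda_0=\ell-\beta-\mu u,\qquad V-V_0=\lambda\beta+\nu u+\frac{16}\ka(\Lambda-\Lambda_0).
\end{equation}

\begin{lemma}\label{l:angle}
If $\mu>0$, then $\Lambda[u]\le\Lambda_0+C+\max_{v\le u}\big(\beta[v]-\beta[u]-\frac\mu2(u-v)\big)$.
\end{lemma}
\begin{proof}
Choose $C$ such that $d\ell/du=S^2/(2-2S^2)\le\mu/2$ whenever $\Lambda\ge C$. Apply \eqref{e:V} on $[v,u]$, where $v$ is the last clock time up to $u$ with $\Lambda\le C$, or $v=0$ if there is none.
\end{proof}

\begin{lemma}\label{l:ballot}
Let $\ka\ne8$ and $r=r_*$. Uniformly in $z$:

(a) for $x\ge0$ and $n>0$, $\ \P_z(V\ge V_0-x\text{ until }Y=e^{-n}Y_0)\lesssim(1+x)n^{-1/2}$;

(b) for real $x$ and $k\ge1$, the expected clock time that $V$ spends in $[x,x+k]$ before it first lies below $x$ is at most $Ck^2$.

Both bounds also hold conditionally, starting from a stopping time.
\end{lemma}
\begin{proof}
Let $\theta_j$ be the first clock time at which $\beta+\mu u/2=j$. The increments of $(\theta_j)$ are i.i.d., with mean $2/\mu$ and finite variance. Lemma \ref{l:angle} gives $\Lambda[\theta_j]\le\Lambda_0+C$. As $\nu=0$, we obtain from \eqref{e:flow} and \eqref{e:V}
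\[
V[\theta_j]\le V_0+\lambda(j-\mu\theta_j/2)+C,\qquad \log(Y_0/Y[\theta_j])\le C(1+j+\theta_j).
\]
Take $m=\lfloor cn\rfloor$ with $c$ small. By Chebyshev's inequality, $Y[\theta_m]\ge e^{-n}Y_0$ except with probability $O(1/n)$. In that case the event in (a) forces the centred random walk $j-\mu\theta_j/2$ to stay above $-C(1+x)$ for $m$ steps. This has probability $O((1+x)m^{-1/2})$; see \cite{Koz76}.

Since $Z$ is Markov under $\P_z$, (a) can be restarted at stopping times. Recall that $\log(Y_0/Y)\ge2u/\ka$. Thus, whenever $V\le x+k$, it falls below $x$ within clock time $Ck^2$ with conditional probability at least $1/2$. This gives (b).
\end{proof}

\begin{lemma}\label{l:eight}
Let $\ka=8$, so that $\ell=\log(\Up_0/\Up)$.

(a) A.s.\ $X$ vanishes at times arbitrarily close to $T_z$, and the clock time spent in $\{S\ge1/3\}$ is infinite.

(b) If $\sigma$ is the time at which $\Up=\rho$, where $\rho\le\Imag z/3$, then $\E[1/S_\sigma]\le C$.

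(c) For $\eta\in(0,1]$, from any stopping time the expected increase of $\ell$ until $S\ge\eta$ is at most $\eta^2$.
\end{lemma}
\begin{proof}
By It\^o's formula, $\operatorname{arsinh}(X/Y)$ is a Brownian motion in the time $4\log(Y_0/Y)$. This gives (a), and also $\ell\to\infty$. In the time $\ell$, the process $x=X/|Z|$ has generator $(1-x^2)\partial_x^2-2x\partial_x$. So it is a coordinate of Brownian motion on the two-sphere, and its density is uniformly bounded at times $\ell\ge1$. As $1/S=(1-x^2)^{-1/2}$, this gives (b). The generator maps $\log(1+x)$ to $-1$, so the expectation in (c) is at most $\log2-\log(1+\sqrt{1-\eta^2})\le\eta^2$.
\end{proof}

\section{Barrier estimates for SLE increments}

Let $\Xi(t,y)=(1+|U_{t+y^2}-U_t|/y)^5$ and $\Xi[u]=\Xi(t_z(u),Y[u])$. The variable $\Xi[u]$ is independent of $\cF_{t_z(u)}$, and has a fixed law with all moments. For $D\subset\H$ and $h\le\infty$, set
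\[
\cI(D,h)=\int_D\int_0^\infty\big(\Xi^q\,\Up^{q-2}\,Y^{2-2\delta q}\,\one_{\{S\ge1/3,\ Y\le h\}}\big)[u]\,du\,dA(z).
\]
Say that $D$ \emph{covers} $[a,b]$ if it contains $\hf_t(x+iy)$ whenever $t\in[a,b]$, $0<y\le\sqrt{b-a}$ and $y\le x\le2y$.

\begin{lemma}\label{l:trace}
If $D$ covers $[a,b]$, then $\|\gamma\|^q_{W^{\delta,q};[a,b]}\lesssim\cI(D,\sqrt{b-a})$.
\end{lemma}
\begin{proof}
For $t=s+y^2$, Lemma \ref{l:dist} and \eqref{e:koebe} give
\[
|\gamma(t)-\gamma(s)|\le\int_0^y\big(d_t(iv)+d_s(iv)\big)\frac{dv}v+C\,\Xi(s,y)\,d_s(iy).
\]
By Hardy's inequality, which applies because $\delta>0$,
\[
\|\gamma\|^q_{W^{\delta,q};[a,b]}\lesssim\int_a^b\int_0^{\sqrt{b-a}}\Xi(t,y)^q\,d_t(iy)^q\,y^{-1-2\delta q}\,dy\,dt .
\]
Replace $d_t(iy)^q$ by its comparable average over $x+iy$, $y\le x\le2y$, and use \eqref{e:area}. In this region $S\ge1/3$ and $du\asymp y^{-2}dt$.
\end{proof}

Write $D_{\rho,R}=\{z\in\H:\rho<|z|<R\}$. By the Loewner equation,
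\begin{equation}\label{e:cover}
D_{0,R}\text{ covers }[0,b]\text{ as soon as }R\ge C\big(\sqrt b+\sup\nolimits_{[0,b]}|U|\big).
\end{equation}
If $\ka\le1$ and $a>0$, then a.s.\ some $D_{\rho,R}$ with $\rho>0$ covers $[a,b]$. Indeed, $\gamma[a,b]\subset\H$, the map $(t,y)\mapsto\hf_t(iy)$ is continuous up to $y=0$ \cite{RS05}, and $\Imag\hf_t(x+iy)\asymp\Imag\hf_t(iy)$ by Harnack's inequality.

\begin{prop}\label{p:barrier}
Let $\ka\ne8$, $q>q_*$, $\delta=\alpha_*+1/q$ and $r=r_*$. Let $D=D_{\rho,R}$ and $D'=D_{\rho/2,2R}$, where $\rho>0$ if $\ka\le1$. Let $\Omega_A$ be the event that $V_t(z)\ge-A$ for all $z\in D'$ and $t<T_z$. Then $\P(\Omega_A)\to1$ as $A\to\infty$, and for $\xi>0$, $n\ge1$,
\begin{align}
\P\big(\cI(D,\infty)^{1/q}>\xi\big)&\le C\xi^{-q_*}\int_{D'}|z|^{-\zeta}dA,\label{e:bar1}\\
\P\big(\Omega_A,\ \cI(D,e^{-n-1})^{1/q}>\xi\big)&\le C_{A,D}\,\xi^{-q_*}n^{-1/2}.\label{e:bar2}
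\end{align}
\end{prop}
\begin{proof}
Let $\tau_n(z)$ be the first time at which $Y\le e^{-n}$, and let $E(z)=\{V\ge-A\text{ on }[0,\tau_n]\}$. Put
\[
m=\int_{D'}M_0(z)\,\P_z(E(z))\,dA(z),\qquad \mathcal M_t=\int_{D'}M_t(z)\one_{E(z)}\one_{\{\tau_n(z)\le t<T_z\}}\,dA(z).
\]
For now we allow $n=-\infty$ and $A=\infty$. Write $\xi^{q_*}=e^{-x}$ and $p=q/q_*>1$.

By \eqref{e:tilt}, $\E\mathcal M_\tau\le m$ for stopping times $\tau$ with finitely many values. Hence $\P(\sup_{t\in\mathbb Q_+}\mathcal M_t>y)\le m/y$. Let $\mathcal L$ be the event that $V_t(z)<x$ for some $z\in D$ and $t\ge\tau_{n+1}(z)$. We may take this $t$ rational. On $\Omega_A\cap\mathcal L$, the Whitney disc of $z$ contributes at least $ce^{-x}$ to $\mathcal M_t$. Therefore
\begin{equation}\label{e:low}
\P(\Omega_A\cap\mathcal L)\lesssim e^xm .
\end{equation}

On $\{S\ge1/3\}$ we have $\Up^{q-2}Y^{2-2\delta q}\asymp e^{-(p-1)V}M$. On $\Omega_A\setminus\mathcal L$, the integral $\cI(D,e^{-n-1})$ is unchanged if we insert the indicator of
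$E(z)\cap\{V\ge x\text{ on }[\tau_{n+1},t_z(u)]\}$.
Integrate out $\Xi$, apply \eqref{e:tilt}, and use Lemma \ref{l:ballot}(b) from time $\tau_{n+1}$. This gives
\[
\E[\cI(D,e^{-n-1});\Omega_A\setminus\mathcal L]\lesssim m\sum_{k\ge1}k^2e^{-(p-1)(x+k-1)}\lesssim m\,e^{-(p-1)x}.
\]
By Markov's inequality and \eqref{e:low}, $\P(\Omega_A,\ \cI(D,e^{-n-1})>e^{-px})\lesssim e^xm$.

The case $n=-\infty$, $A=\infty$ is \eqref{e:bar1}. The integral there is finite, since $\zeta<2$ when $\ka>1$. The same case of \eqref{e:low}, with $D'$ in place of $D$, gives $\P(\Omega_A)\to1$.

For \eqref{e:bar2}, note that $|V_0|\le C_R(1+|\log\Imag z|)$. Use Lemma \ref{l:ballot}(a) if $\Imag z\ge e^{-n/2}$, and $1\le2|\log\Imag z|/n$ otherwise. We obtain
\[
m\le C_{A,R}\,n^{-1/2}\int_{D'}|z|^{-\zeta}(1+|\log\Imag z|)\,dA\le C_{A,D}\,n^{-1/2}.\qedhere
\]
\end{proof}

\section{Second moment estimates for SLE increments}\label{s:second}

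In this section $0<r\le r_*$ and $\mu>0$. Points start in $D_0=B(i,1/2)$, where all initial values are bounded. For $u\ge1$ and $0\le v\le u$, put
\[
\varrho_u(v)=\min(v,u-v),\qquad\bar\beta[v]=\beta[v]-\tfrac vu\beta[u].
\]
Let $B_u$ be the event that for all $v,v'\in[0,u]$,
\[
\bar\beta[v]\ge\varrho_u(v)^{1/4}-L,\qquad|\bar\beta[v]-\bar\beta[v']|\le L+2\varrho_u(v)^{1/8}+\tfrac\mu2|v-v'| .
\]

\begin{lemma}\label{l:bridge}
If the constant $L$ is large enough, then $\P_z(B_u)\gtrsim1/u$.
\end{lemma}
\begin{proof}
The bridge $\bar\beta$ stays above $-1$ with probability $1-e^{-2/u}$. Given this, $1+\bar\beta$ is a three-dimensional Bessel bridge from $1$ to $1$. It can be coupled with a standard Brownian bridge $\mathbf b$ in $\mathbb R^3$ so that $|\bar\beta-|\mathbf b||\le2$.

For Brownian motion $\mathbf B$ in $\mathbb R^3$, both
\[
\sup_v\big(v^{1/4}-|\mathbf B_v|\big)\quad\text{and}\quad\sup_{v\le v'}\big(|\mathbf B_{v'}-\mathbf B_v|-v^{1/8}-\tfrac\mu4(v'-v)\big)
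\]
are a.s.\ finite. For the first this is the Dvoretzky--Erd\H os test. For the second use Borel--Cantelli and the exponential tail of the maximum of a Brownian motion with negative drift.

Each half of $\mathbf b$, read from its end point, has density at most $2^{3/2}$ with respect to Brownian motion. So $B_u$ has conditional probability at least $1/2$ for large $L$. (If $v,v'$ lie in different halves, split the increment at $u/2$ and use $\varrho_u(v')^{1/8}\le\varrho_u(v)^{1/8}+|v-v'|^{1/8}$.)
\end{proof}

Let $h$ be non-decreasing with $0\le h(u)\le u^{1/8}$. Let $J_u=[h(u),h(u)+1]$ for all $u$, or $J_u=[h(u),h(u)+\sqrt u]$ for all $u$. No constant below depends on these choices. Put $G_u=B_u\cap\{\beta[u]\in J_u\}$. The bridge is independent of $\beta[u]$, so
\begin{equation}\label{e:first}
\P_z(G_u)\gtrsim|J_u|\,u^{-3/2}.
\end{equation}

\begin{lemma}\label{l:path}
On $G_u$, for $0\le v\le v'\le u$, with $\varrho=\varrho_u(v)$ and $\Theta=C\exp(2\varrho^{1/8})$:

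(a) $\beta[v]\ge\varrho^{1/4}+h(u)v/u-L$;

(b) $\Lambda[v]\le C+2\varrho^{1/8}$;

(c) $\log(Y[v]/Y[v'])\le C(1+\varrho^{1/8}+v'-v)$;

(d) $t_z(v')-t_z(v)\le(\Theta Y[v])^2$ and $|U_{t_z(v')}-U_{t_z(v)}|\le4\Theta Y[v]$.
\end{lemma}
\begin{proof}
Note that $0\le\beta[u]/u\le2$. Part (a) is immediate, (b) follows from Lemma \ref{l:angle}, and (c) from (b), \eqref{e:flow} and \eqref{e:V}.

Write $y=Y[v]$. Since $v'-v\le\frac\ka2\log(y/Y[v'])$, (b) implies $1/S\le\Theta(y/Y)^{1/2}$ on $[v,u]$, that is, $|Z|\le\Theta\sqrt{yY}$. Now integrate
\[
dt=|Z|^2\,|dY|/(2Y),\qquad|dg_t(z)|=|Z|\,|dY|/Y,
\]
and use $U=g(z)-Z$ to get (d).
\end{proof}

For a bounded interval $I\subset[1,\infty)$, define
\[
\cA(I)=\int_{D_0}\int_Ie^{\lambda h(u)}M[u]\one_{G_u}\,du\,dA(z),\qquad\cE(I)=\int_Ie^{\lambda h(u)}|J_u|\,u^{-3/2}du .
\]

\begin{prop}\label{p:second}
We have $\E\cA\gtrsim\cE$ and $\E\cA^2\lesssim(1+\cE)\,\E\cA$.
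\end{prop}
\begin{proof}
The first bound follows from \eqref{e:tilt} and \eqref{e:first}. In capacity time, $\cA=\int_0^\infty a_t\,dt$ with $a$ adapted. Hence $\E\cA^2=2\,\E\int a_t\Pi_t\,dt$, where
\[
\Pi_t=\E\Big[\int_t^\infty a_s\,ds\,\Big|\,\cF_t\Big]=\int_{D_0\cap H_t}\int_{u\in I,\ u\ge u_t(z)}e^{\lambda h(u)}M_t(z)\,\P_z(G_u\mid\cF_t)\,du\,dA(z).
\]
We prove the deterministic bound $\Pi_t\lesssim1+\cE$.

Fix $t$. Write $v=u_t(z)$, $x+iy=Z_t(z)$ and $\beta=\beta_t(z)$; note that $y\le3/2$. Call $(z,u)$ \emph{admissible} if $u\ge v$ and the conclusions of Lemma \ref{l:path} hold up to clock time $v$. Only admissible pairs contribute to $\Pi_t$. Since $\nu\ge0$ and $\Lambda\ge0$, \eqref{e:area} and \eqref{e:V} give
\begin{equation}\label{e:dens}
M_t\,dA\lesssim e^{-\lambda\beta}\,y^{-2}dx\,dy .
\end{equation}
We will also use that $\int S^2dx=\pi y$.

\emph{Pairs with $u\ge2v$.} A Brownian bridge of duration $s$, whose end points lie at heights $x_1,x_2$ above a line, avoids that line with probability at most $2x_1x_2/s$. Conditioning on $\beta[u]$ therefore gives
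\[
\P_z(G_u\mid\cF_t)\lesssim(1+|\beta|)\,|J_u|\,u^{-3/2}.
\]
Here $\varrho_u(v)=v$, and (c) gives $|\log y|\lesssim1+v$. By (a) and (b),
\[
(1+|\beta|)e^{-\lambda\beta}\lesssim S^2\exp(-c|\log y|^{1/4}).
\]
By \eqref{e:dens}, these pairs contribute at most $C\cE$.

\emph{Pairs with $u<2v$.} Put $\varrho=u-v$. As $h(u)\varrho/u\le\varrho^{1/8}$, (a) gives
\begin{equation}\label{e:own}
\beta-h(u)\ge\varrho^{1/4}-\varrho^{1/8}-L .
\end{equation}
To obtain decay in $y$ as well, fix an admissible pair $(z_0,u_0)$ and put $y_0=Y_t(z_0)$. We bound the contribution of the pairs with $y\ge y_0$ by a constant independent of $(z_0,u_0)$. Letting $y_0$ approach its infimum will then finish the proof.

Let $t'\le t$ be the first time at which $Y(z_0)\le y$, so that $Y_{t'}(z_0)\in[y/3,y]$. Put $v_0=u_{t'}(z_0)$ and $\varrho_0=\varrho_{u_0}(v_0)$. Applying (c) to $z_0$ before and after $t'$ gives
\begin{equation}\label{e:rho0}
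\varrho_0\ge c\min\big(|\log y|,\log(y/y_0)\big)-C .
\end{equation}
Let $\Theta=C\exp(2\varrho_0^{1/8})$. By (d) for $z_0$, Lemma \ref{l:dist} and \eqref{e:koebe}, we have $d_t(i\Theta y)\asymp d_{t'}(i\Theta y)$. By (b), both $Z_t(z)$ and $Z_{t'}(z_0)$ are within hyperbolic distance $CE$ of $i\Theta y$, where
\[
E=1+\varrho^{1/8}+\varrho_0^{1/8}.
\]
So each of $\log\Up$, $\log Y$ and $\Lambda$ differs by at most $CE$ between $(z,t)$ and $(z_0,t')$. By \eqref{e:flow}, the clock and $\beta$ are linear combinations of these three quantities and their initial values. Hence
\begin{equation}\label{e:compare}
|v-v_0|+|\beta-\beta_{t'}(z_0)|\le CE .
\end{equation}

We claim that
\begin{equation}\label{e:claim}
\beta-h(u)\ge c(\varrho^{1/4}+\varrho_0^{1/4})-C .
\end{equation}
Let $C_1$ be a large constant. If $\varrho_0\le2\varrho+C_1$, then \eqref{e:own} suffices. Otherwise $\varrho+CE\le\varrho_0$, so
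\[
u=v+\varrho\le v_0+\varrho_0=\min(2v_0,u_0).
\]
If $v_0\le u_0/2$, this gives $h(u)\le2\varrho_0^{1/8}$. If $v_0>u_0/2$, it gives $h(u)\le h(u_0)\le h(u_0)v_0/u_0+\varrho_0^{1/8}$. In both cases (a) for $z_0$ yields $\beta_{t'}(z_0)-h(u)\ge\varrho_0^{1/4}-2\varrho_0^{1/8}-L$. Now \eqref{e:claim} follows from \eqref{e:compare}.

By \eqref{e:dens}, \eqref{e:claim} and (b), the pairs under consideration contribute at most
\[
C\int_{y_0}^{3/2}\int_{\mathbb R}\int_0^\infty S^2\exp\big(-c\varrho^{1/4}-c\varrho_0^{1/4}\big)\,d\varrho\,\frac{dx\,dy}{y^2}.
\]
This is bounded, by \eqref{e:rho0}.
\end{proof}

We now pass to increments of the curve. Fix a compact $Q\subset\H$ with $\P(\gamma(1)\in Q)>0$; one exists by scaling. With $t=t_z(u)$ and $y=Y[u]$, call $(z,u)$ \emph{marked} if $\gamma^t(y^2)\in yQ$. Given $\cF_t$, this has a fixed positive probability.

If $z\in D_0$, $\Lambda[u]\le C$ and $(z,u)$ is marked, then $\gamma(t+y^2)$ is at bounded hyperbolic distance from $z$ in $H_t$, and so also in $\H$. Since $\gamma(t)\in\partial H_t$, \eqref{e:koebe} gives
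\begin{equation}\label{e:mark}
|\gamma(t+y^2)-\gamma(t)|\ge c\,\Up[u],\qquad\gamma(t+y^2)\in Q',
\end{equation}
for a fixed compact $Q'\subset\H$. On $G_u$ we have $\Lambda[u]\le C$ and $t\le T_0$ for a constant $T_0$, by Lemma \ref{l:path}.

Let $\cA^*$ be the part of the integral $\cA$ that comes from marked pairs. Then $\cA^*\le\cA$ and $\E\cA^*\asymp\E\cA$. By the Paley--Zygmund inequality, there is $p_0>0$ such that
\begin{equation}\label{e:PZ}
\P\big(\cA^*(I)\ge c\,\cE(I)\big)\ge p_0\qquad\text{whenever }\cE(I)\ge1 .
\end{equation}

Fix either a Besov seminorm or a function $\phi$. Call a compact interval $I$ \emph{bad} if $\gamma(I)\subset\H$ and the seminorm on $I$, respectively the limit in Theorem \ref{thm:mod} on $I$, is infinite.

\begin{lemma}\label{l:01}
If a bad interval exists with positive probability, then a.s.\ every interval $[a,b]$ with $a<b$ contains one.
\end{lemma}
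\begin{proof}
Scaling down preserves badness, since $\phi$ is non-increasing. So the probability that $(0,\eps)$ contains a bad interval is bounded below as $\eps\to0$. By Blumenthal's law it equals one. Apply this to $\gamma^a$ for rational $a$, and use that $\hf_a$ is bi-Lipschitz on compact subsets of $\H$.
\end{proof}

\section{Besov regularity of SLE}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
\emph{Finiteness.} Let $q=q(r)\le q_*$ and $\delta<\delta_*(q)$, so that $\eta=q+\zeta-2\delta q>0$. By \eqref{e:tilt} and $Y[u]\le Y_0e^{-2u/\ka}$,
\[
\E\,\cI(D,\infty)\lesssim\int_DM_0\,\E_z\int_0^\infty Y[u]^\eta\,du\,dA\lesssim\int_D|z|^{q-2\delta q}\,dA .
\]
For $D=D_{\rho,R}$ this is finite if $\rho>0$ or $\delta<\frac12+\frac1q$. The latter inequality is automatic if $\ka>1$. So Lemma \ref{l:trace} applies. For $q>q_*$ and $\delta<\delta_*(q)$, use the Sobolev embedding $W^{\delta',q_*}\subset W^{\delta,q}$, where $\delta'-1/q_*=\delta-1/q$.

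Let $q>q_*$ and $\delta=\delta_*(q)$. Then $\delta<\frac12+\frac1q$ exactly when $\ka>1$. For $\ka\ne8$ use \eqref{e:bar1}. For $\ka=8$ we have $\delta q=1$, and $du\le16\,d\ell$ on $\{S\ge1/3\}$. As $q>2$,
\[
\E\,\cI(D,\infty)\lesssim\int_D\int_0^\infty(e^{-\ell}\Imag z)^{q-2}\,d\ell\,dA<\infty .
\]

In every case claimed for $[0,b]$, these bounds grow polynomially in $R$ for $D=D_{0,R}$. Taking $R=\log\xi$ in \eqref{e:cover} gives
\[
\P(\|\gamma\|_{W^{\delta,q};[0,b]}>\xi)\le C_b(\log\xi)^C\xi^{-\min(q,q_*)}
\]
for large $\xi$. This proves the moment statement.

\emph{Divergence for $q\le q_*$.} It suffices to treat $\delta=\delta_*(q)$. Let $q=q(r)$ and suppose first that $\mu>0$. Take $h=0$ and $J_u=[0,\sqrt u]$, so that $\cE([1,n])=\log n$. By \eqref{e:area} and \eqref{e:mark}, $\cA^*([1,n])$ is at most a constant times
\begin{equation}\label{e:restricted}
\int_0^{T_0}\int_0^{3/2}|\gamma(t+y^2)-\gamma(t)|^q\,\one_{\{\gamma(t+y^2)\in Q'\}}\,y^{-1-2\delta q}\,dy\,dt .
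\end{equation}
By \eqref{e:PZ}, this integral is infinite with probability at least $p_0$. On that event a bad interval exists, by compactness of $\gamma^{-1}(Q')\cap[0,T_0+3]$. Now apply Lemma \ref{l:01}.

The remaining case is $\ka=8$, $q=2$, where $M\equiv1$. Choose $T_0$ so that $D_0$ is swallowed by time $T_0$ with probability at least $1/2$. For each $z$, retain the first $n$ units of clock time spent in $\{S\ge1/3\}$ before capacity time $T_0$. Let $\cA_n$ be the $du\,dA$-measure of the retained pairs with $z\in D_0$. Then $\cA_n\le n$, and $\E\cA_n\ge cn$ by Lemma \ref{l:eight}(a). So its marked part exceeds $c'n$ with probability bounded below. That part is again dominated by \eqref{e:restricted}, and we conclude as before.

\emph{Divergence for $q>q_*$.} If $\delta>\delta_*(q)$, finiteness would by \eqref{e:morrey} make $\gamma$ H\"older of an order greater than $\alpha_*$. This a.s.\ fails, by \cite[Theorem 1.1]{JVL11} or by Theorem \ref{thm:mod}.

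\emph{Divergence at the origin.} The seminorm on $[0,\eps]$ has the law of $\eps^{1/2+1/q-\delta}$ times the seminorm on $[0,1]$, which is a.s.\ positive. It tends to $0$ on the event that the seminorm on $[0,b]$ is finite. If $\delta\ge\frac12+\frac1q$, that event is therefore null.
\end{proof}

\section{Optimal modulus of continuity for $\ka\neq8$}

\begin{proof}[Proof of Theorem \ref{thm:mod} for $\ka\ne8$]
Suppose that the integral converges. Equivalently, $\sum_j2^{-j/2}\phi(2^j)^{-q_*}<\infty$. Take $q,\delta,D$ as in Proposition \ref{p:barrier}, and work on the event that $\Omega_A$ holds and $D$ covers $[a,b]$. Its probability can be made arbitrarily close to one. By \eqref{e:morrey} and Lemma \ref{l:trace},
\[
|\gamma(t)-\gamma(s)|\le C|t-s|^{\alpha_*}\,\cI(D,|t-s|^{1/2})^{1/q},\qquad s,t\in[a,b].
\]
Fix $\eta>0$. By \eqref{e:bar2} and Borel--Cantelli, $\cI(D,e^{-2^j})^{1/q}\le\eta\,\phi(2^{j+2})$ for all large $j$. Use this when $\log\frac1{|t-s|}\in[2^{j+1},2^{j+2}]$. The limit in the theorem is then at most $C\eta$, so it is $0$.

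Suppose that the integral diverges; then $\phi\to0$. In Section \ref{s:second} take $r=r_*$, $|J_u|=1$ and
\[
h(u)=\min\Big\{u^{1/8},\ \lambda^{-1}\log^+\big(\eta\,\phi(1+u/\ka)^{-q_*}\big)\Big\}.
\]
Then $\int^\infty e^{\lambda h}u^{-3/2}du=\infty$. Indeed, either the second term is eventually the minimum, or $h(u)=u^{1/8}$ for arbitrarily large $u$ and monotonicity suffices. Apply \eqref{e:PZ} to intervals tending to infinity. With probability at least $p_0$, there are marked pairs $(z,u)$ with $u$ arbitrarily large for which $G_u$ holds.

For such a pair, \eqref{e:V} gives $V[u]\le\lambda h(u)+C$. Also $y=Y[u]$ satisfies $\log y^{-2}\ge1+u/\ka$ once $u$ is large. By \eqref{e:mark},
\[
|\gamma(t+y^2)-\gamma(t)|\ge c\,y^{2\alpha_*}e^{-\lambda h(u)/q_*}\ge c\,\eta^{-1/q_*}y^{2\alpha_*}\phi(\log y^{-2}),
\]
with $t\le T_0$ and $\gamma(t+y^2)\in Q'$. No constant depends on $\eta$. Letting $\eta\to0$, we find a bad interval with probability at least $p_0$. Lemma \ref{l:01} finishes the proof.
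\end{proof}

\section{Optimal modulus of continuity for $\ka=8$}

Now $\gamma$ is space-filling and $H_t=\H\setminus\gamma[0,t]$. By \eqref{e:flow}, $\log(\Up/S)$ is a Brownian motion in the clock $u$. A \emph{segment} is a set $\gamma[s,t]$.

\subsection{Preparations}

We use two known ball-filling estimates. In both, $\xi>1$ is arbitrary.
\begin{itemize}
\item[(B1)] Almost surely, for each $T$ and all small enough $\eps$, every segment of $\gamma|_{[0,T]}$ of diameter at least $\eps$ contains a disc of radius $\eps^\xi$. See \cite[Lemma 7.1]{KMS} and its use in \cite{Yuan}.
\item[(B2)] For whole-plane space-filling SLE$_8$ and any $R,p$, with probability $1-O(\eps^p)$ every segment in $B(0,R)$ of diameter at least $\eps$ contains a disc of radius $\eps^\xi$. See \cite[Proposition 3.4 and Remark 3.9]{GHM20}.
\end{itemize}
By (B1), $\gamma[0,s]$ is the closure of its interior for $s>0$. The future curve avoids this interior. So an open disc contained in $\gamma[s,t]$ lies in $H_s$.

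\begin{lemma}\label{l:thin}
Let $\Imag z\ge3\eps$ and $K\ge2$. For every $p$, the probability that some segment in $B(z,\eps)$ has diameter at least $\eps K^{-1/2}$ and contains no disc of radius $9\eps/K$ is at most $C_pK^{-p}$.
\end{lemma}
\begin{proof}
After hitting $0$, the whole-plane curve is the image of a chordal SLE$_8$ under an independent conformal map \cite[Section 1.4.1]{DMS21}. Condition on this map being bounded and bi-Lipschitz, with given constants, near a compact set $Q\subset\H$. This shows that (B2) holds for the segments of $\gamma$ in $Q$.

We may assume that $K$ is large. Cover $B(z,\eps)$ by $CK$ discs $B(x,\eps K^{-1/2})$. For each centre $x$, let $\sigma$ be the first time at which $\Up(x)\le\eps$ and $S(x)\ge\eta$. By Lemma \ref{l:eight}(c), each increase of $\ell$ by $2\eta^2$ gives a chance at least $1/2$ of reaching $S\ge\eta$. So for small $\eta=\eta(p)$ we have $\Up_\sigma\ge\eps K^{-1/4}$, except with probability $O(K^{-p-1})$.

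In that case $Z_\sigma(\cdot)/Y_\sigma(x)$ maps $B(x,2\eps K^{-1/2})$ into a compact set $Q(\eta)$, with derivative of order $1/\Up_\sigma$. Apply (B2) to the rescaled $\gamma^\sigma$, with $\xi=3/2$, at a diameter of order $\eps K^{-1/2}/\Up_\sigma\in[K^{-1/2},K^{-1/4}]$. Except with probability $O(K^{-p-1})$, every segment of diameter $\eps K^{-1/2}$ in $B(x,2\eps K^{-1/2})$ then contains a disc of radius $c\eps K^{-3/4}$. Sum over $x$.
\end{proof}

Given $\rho>0$, put $N_z=3+\log(\Up(z)/\rho)+\Lambda(z)$. It is a Brownian motion in the clock of $z$, and $N_z\ge3+\Lambda(z)$ while $\Up(z)\ge\rho$. A Brownian motion started from $x>0$ stays positive for time $n$ with probability at most $x/\sqrt n$. Hence, for $\rho<\rho'$,
\begin{equation}\label{e:one}
\P\big(\Up(z)\text{ spends clock time at least }n\text{ in }[\rho,\rho']\big)\lesssim\frac{1+\Lambda_0(z)+\log(\rho'/\rho)}{\sqrt n}.
\end{equation}
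Here we start at $\Up=\rho'$ and use Lemma \ref{l:eight}(b) if $\rho'\le\Imag z/3$, and we start at time $0$ otherwise.

The next process is modelled on a $2\times2$ determinant of the Dirichlet--Neumann Green function, a classical observable for SLE$_8$.

\begin{lemma}\label{l:two}
For two points $z,w$, write $Z=Z(z)$, $Z'=Z(w)$ and
\[
\Gamma=\log\left|\frac{\sqrt Z+\overline{\sqrt{Z'}}}{\sqrt Z-\overline{\sqrt{Z'}}}\right|,\qquad\Delta=N_zN_w-\Gamma^2 .
\]
While $\Up(z),\Up(w)\ge\rho$, the process $\Delta$ is a non-negative local supermartingale. If moreover $\Lambda(z)\ge m$ and $|Z-\overline{Z'}|\ge e^mY(z)$, then $\Delta\ge mN_w$.
\end{lemma}
\begin{proof}
For $\ka=8$ we have $d\sqrt Z=-dU/(2\sqrt Z)$. With $\theta=\arg Z$ and $\theta'=\arg Z'$, It\^o's formula gives
\[
dN_z=-\frac{\cos\theta}{|Z|}\,dU,\qquad d\Gamma=-\frac{\cos\frac{\theta-\theta'}2}{|ZZ'|^{1/2}}\,dU .
\]
So the drift of $\Delta$ is $-8\sin^2(\frac{\theta+\theta'}2)/|ZZ'|\le0$. Next,
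\[
|\Gamma|\le\log\frac{2(|Z|+|Z'|)}{|Z-\overline{Z'}|}\le\log\Big(2+\frac{4|Z|}{|Z-\overline{Z'}|}\Big)\le2+\Big(\Lambda(z)-\log\frac{|Z-\overline{Z'}|}{Y(z)}\Big)^+ .
\]
As $|Z-\overline{Z'}|\ge Y(z)$, we get $|\Gamma|\le N_z$, and by symmetry $|\Gamma|\le N_w$. Hence $\Delta\ge N_w(N_z-|\Gamma|)$, which gives both lower bounds.
\end{proof}

\subsection{The convergent case}

Let $\tau$ be the exit time of $\gamma$ from the unit disc. Let $\mathcal G_\eps$ be the event that every segment of $\gamma|_{[0,\tau]}$ of diameter at least $\eps/10$ contains a disc of radius $2\eps^{21/20}$.

\begin{prop}\label{p:eight}
For small $\eps$ and $L\ge\eps^{-4}$,
\[
\P\big(\mathcal G_\eps,\ \exists\, s<t\le\tau:\ t-s\le e^{-3L},\ \diam\gamma[s,t]\ge2\eps\big)\lesssim\eps^{-2}L^{-1/2}.
\]
\end{prop}

This implies the convergent case of Theorem \ref{thm:mod}. Indeed, we may replace $\phi$ by $\min(\phi,x^{-1/8})$, so that $\phi\to0$. Take $L=2^j$ and $\eps=\eta\,\phi(3\cdot2^{j+1})$. The numbers $\eps^{-2}L^{-1/2}$ are then summable in $j$. By (B1) and Borel--Cantelli, the limit in the theorem is at most $2\eta$ on $[0,\tau]$, hence zero. Scaling extends this to $[0,b]$.

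\begin{proof}[Proof of Proposition \ref{p:eight}]
For integers $k$ with $2^k\le2\eps^{-1/20}$, put
\[
\rho_k=2^{-k}\eps,\qquad L_k=2^{k-1}L\quad(k\le0),\qquad L_k=\frac{k+1}{k+2}L\quad(k\ge0).
\]
Let $\cD_k$ be the set of $z$ such that $Y_t(z)\le e^{-L_k}$ and $\Up_t(z)\ge\rho_k$ for some $t\le\tau$. For $|z|\ge10$ and $t\le\tau$ we have $\Up_t\le2Y_t$. So $\cD_k$ is empty if $\rho_k>10$, and otherwise lies in $B(0,10)$. Let $k_0$ be a large absolute constant.

\emph{Step 1: coarse scales.} Suppose that $k\le k_0$ is the least index with $\cD_k\ne\emptyset$. Then, throughout some disc of radius $\rho_k/8$, we have $\Up\in[\rho_k/3,2\rho_k]$ while $\log(1/Y)$ runs from $L_{k-1}$ to $L_k-1$. By \eqref{e:flow} this takes clock time at least $cL_k$. Integrate \eqref{e:one} over $B(0,12)\cap\H$ and apply Markov's inequality to the area. The probability is at most
\[
C\rho_k^{-2}L_k^{-1/2}\lesssim2^{3k/2}\eps^{-2}L^{-1/2}.
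\]
This is summable over $k\le k_0$. So we may assume that $\cD_k=\emptyset$ for $k\le k_0$.

\emph{Step 2: choice of two points.} A segment $\gamma[s,t]$ as in the statement has two points at distance $\eps$. On $\mathcal G_\eps$ it contains a disc of radius $2\eps^{21/20}$ within distance $\eps/10$ of each. The centres satisfy $\Up_s\ge\eps^{21/20}$ and $Y_s\le2\sqrt{t-s}\le e^{-L}$. So for some $k\ge0$ there are $z,w\in\cD_k$ with
\[
\big||z-w|-\eps\big|\le\frac\eps4\Big(1+\frac1{k+1}\Big).
\]
Take the least such $k$; then $k>k_0$. By minimality one of the two points, say $z$, has no point of $\cD_{k-1}$ within distance $\eps/(8k(k+1))$. Put
\[
K=2^k,\qquad\rho=\rho_k/3,\qquad R=\eps/(20k^2).
\]
The \emph{window} of a point is the time interval during which $\log(1/Y)$ runs from $L_{k-1}+L/(4k^2)$ to $L_k-1$. Moving $z$ and $w$ by at most $\rho_k/8$, we obtain a set of pairs of measure at least $c\rho^4$, with $\eps/3\le|z-w|\le2\eps$, for which the following event $F(z,w)$ occurs:
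\begin{itemize}
\item each of $z,w$ has $\Up\in[\rho,\eps]$ throughout its window;
\item during the window of $z$, no $z'\in B(z,R)$ has both $Y(z')\le e^{-L_{k-1}}$ and $\Up(z')\ge6\rho$.
\end{itemize}
On $F(z,w)$ each window lasts clock time at least $L/k^2$.

By \eqref{e:one} and Markov's inequality, pairs with $\Imag z\le300\eps$ account for probability at most
\[
C\rho^{-4}\eps^3k^2\log(1/\eps)L^{-1/2}\lesssim K^{-1}\eps^{-2}L^{-1/2}.
\]
For the other pairs we will show that
\begin{equation}\label{e:goal}
\P(F(z,w))\lesssim K^{-5}L^{-1/2}.
\end{equation}
They then account for at most $C\rho^{-4}\eps^2K^{-5}L^{-1/2}\lesssim K^{-1}\eps^{-2}L^{-1/2}$. Summing over $k$ proves the proposition.

\emph{Step 3: exceptional events.} Set
\[
m=K^7,\qquad h=K^{14},\qquad H=\sqrt L/K .
\]
Then $H\ge K^{22}$ for small $\eps$, and the right side of \eqref{e:goal} is $K^{-6}/H$.

We start at the time when $\Up(z)=100\eps$. At that time $w$ lies in the Whitney disc of $z$, so on $F$ it precedes both windows. The conditional probability of $F$ is at most $CkN_z/\sqrt L$. By Lemma \ref{l:eight}(b), we may therefore discard the event that $S(z)\le K^{-30}$ at this time. Then initially $N_z,N_w\le Ck$.

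Kill each of $N_z,N_w$ when the corresponding $\Up$ falls below $\rho$. Until then $N\le\Lambda+2k$. Let $\sigma$ be the first time that $N_z=h$, let $\tau_w$ be the first time that $N_w=H$, and let $\tau_z$ be the first time in the window of $z$ at which $N_z\ge H$. We discard five more events.
\begin{enumerate}
\item $F$ occurs, but $\tau_z$ or $\tau_w$ is infinite. The corresponding Brownian motion must survive the first $L/(2k^2)$ units of its window, and then stay in $[0,H]$ for as long again. The probability is at most $Ck^2L^{-1/2}\exp(-cK^2/k^2)$.
\item $\tau_w<\sigma$ and $\tau_z<\infty$. By optional stopping, the probability is at most $(Ck/H)(h/H)$.
\item $\sigma\le\tau_w<\infty$, and $|Z(z)-\overline{Z(w)}|\ge e^mY(z)$ at time $\sigma$. Given $\cF_\sigma$, the chance that $\tau_w<\infty$ is at most $N_w/H\le\Delta/(mH)$. By Lemma \ref{l:two}, the probability is at most $Ck^2/(mH)$.
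\item After $\sigma$, the process $N_z$ falls to $5m$ and later reaches $H$. The probability is at most $(Ck/h)(5m/H)$.
\item $\tau_z<\infty$ and $\int_\sigma^{\tau_z}e^{-N_z}\one_{\{N_z\ge5m\}}\,du\ge e^{-4m}$. At level $x$, the Green function of Brownian motion killed at $0$ is at most $2x$, and the chance of going on to $H$ is at most $x/H$. So the probability is at most $e^{4m}H^{-1}\int_{5m}^\infty2x^2e^{-x}dx$.
\end{enumerate}
Each of these bounds is $O(K^{-6}/H)$. On the rest of $F$ we have $|Z(w)-Z(z)|\le e^mY(z)$ at time $\sigma$, and $z$ satisfies
\begin{equation}\label{e:frozen}
S\le e^{-4m}\ \text{ on }[\sigma,\tau_z],\qquad\int_\sigma^{\tau_z}S\,du\le e^{-3m}.
\end{equation}

\emph{Step 4: the domain is already thin at time $\sigma$.} Unprimed quantities now refer to $z$. Suppose that $Z'=Z(z')$ satisfies $|Z'-Z|\le e^{2m}Y$ at time $\sigma$. Up to $\tau_z$, and as long as $|Z'-Z|\le2e^{2m}Y$, we have $|Z'|\ge|Z|/2$ and
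\[
\Big|d\log\frac{|Z'-Z|}Y\Big|=\frac2{|Z|^2}\Big|\Real\Big(1-\frac{\bar Z}{Z'}\Big)\Big|dt\lesssim e^{2m}S\,du,\qquad|d\log\Up(z')|\lesssim e^{4m}S^2du .
\]
By \eqref{e:frozen}, the bound $|Z'-Z|\le2e^{2m}Y$ persists until $\tau_z$, and $\Up(z')$ drops by a factor at most $2$. At $\tau_z$ we have $Y(z')\le3e^{2m}Y\le e^{-L_{k-1}}$.

The second condition in $F$ therefore implies the following event $\mathcal T\in\cF_\sigma$. At time $\sigma<\infty$ we have $|Z(w)-Z|\le e^mY$, and
\[
\Up(z')\le12\rho\quad\text{for all }z'\in B(z,R)\cap H_\sigma\text{ with }|Z(z')-Z|\le e^{2m}Y .
\]
By optional stopping, $\P(\mathcal T,\tau_z<\infty)\le\P(\mathcal T)\,h/H$. It remains to show that $\P(\mathcal T)\lesssim K^{-20}$.

\emph{Step 5: a thin segment.} On $\mathcal T$, consider the semicircles centred at $X_\sigma$ with radii between $2e^mY_\sigma$ and $e^{2m}Y_\sigma/2$. By the length--area inequality, one of them has an image $J$ under $\hf_\sigma$ whose length inside $B(z,R)$ is at most $CR/\sqrt m\le R/100$. So either $J$ misses $B(z,R/2)$, or $\diam J\le R/100$.

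The image of the enclosed half-disc is connected and contains $z$ and $w$. Hence it contains a point $z''$ with $|z''-z|\le R/4$ and $\dist(z'',J)\ge R/10$. Follow $\gamma$ from its visit to $z''$ until it leaves $B(z'',R/10)$. During this time $\gamma^\sigma$ stays in the closed half-disc.

Any open disc in this segment lies in $H_\sigma$. By $\mathcal T$ and \eqref{e:koebe}, its radius is at most $24\rho=8\eps/K$. The segment has diameter at least $R/10\ge\eps K^{-1/2}$. Lemma \ref{l:thin} now gives $\P(\mathcal T)\lesssim K^{-20}$, which proves \eqref{e:goal}.
\end{proof}

\subsection{The divergent case}

\emph{A trial.} Let $z\in D_0$, and let $\sigma$ be a stopping time with $X_\sigma(z)=0$ on $\{\sigma<\infty\}$. Define $\Psi=1$ up to $\sigma$, and $\Psi=1+\log(\Up/S)-\log\Up_\sigma$ afterwards. Stop $\Psi$ at the time $\sigma^+$ when it hits $0$ or the clock has advanced by $n$. It is a non-negative martingale. Say that the trial \emph{succeeds} if $\sigma<\infty$ and
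\[
\sqrt n\le\Psi_\infty\le5\sqrt n,\qquad\Up_{\sigma^+}\ge e^{-R}\Up_\sigma,\qquad\gamma^\sigma[0,\sigma^+-\sigma]\subset B(0,RY_\sigma).
\]
For a large constant $R$ and all large $n$, success has conditional probability of order $n^{-1/2}$ on $\{\sigma<\infty\}$.

The upper bound is Markov's inequality. For the lower bound, weight by $\Psi$. It becomes a three-dimensional Bessel process, which we may run for all clock times $v$. Eventually $v^{1/4}\le\Psi\le v^{2/3}$. As $\Lambda\ge\Psi-1$, the total increase of $\ell$ is finite. Hence $1/S=O((Y_\sigma/Y)^{1/2})$, and the computation in Lemma \ref{l:path}(d) shows that the hull stays bounded. So success has weighted probability at least $1/2$ for large $R$. On success the weight is at most $5\sqrt n$, which gives the lower bound.

\emph{Starting times.} For $z\in D_0$ and small $\eps$, there is a stopping time $\sigma$ with $\P(\sigma<\infty)\ge c$ such that, when it is finite,
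\begin{equation}\label{e:nice}
X_\sigma=0,\qquad\Up_\sigma\ge c\eps,\qquad\hf_\sigma\big(\H\cap B(0,10RY_\sigma)\big)\subset B(z,\eps).
\end{equation}
To construct it, wait until $\Up=\eps$ and then until $X=0$. By Lemma \ref{l:eight}(c), $\Up\ge e^{-2}\eps$ at this time with probability at least $1/2$. By the Markov property, scaling and Koebe distortion, it now suffices to treat $z=i$ and one fixed small $\eps$.

Let $\sigma_k$ be the first time at which $X=0$ and $Y\le1/k$. With conditional probability at least $1/2$, the set on the left of the inclusion in \eqref{e:nice} is filled within a further time $C/k^2$. By continuity of $\gamma$, its diameter therefore tends to $0$ in probability as $k\to\infty$. Fix $k$ large and then $c$ small. Put $\sigma=\sigma_k$ if \eqref{e:nice} holds at that time, and $\sigma=\infty$ otherwise.

\emph{Second moment.} Suppose that the integral in Theorem \ref{thm:mod} diverges. Fix $\eta>0$ and put $n_j=2^j$, $\eps_j=\eta^{-1}\phi(n_j/8)$. Then $\eps_j\to0$ and $\sum_j\eps_j^{-2}n_j^{-1/2}=\infty$. For $z\in D_0\cap\eps_j\mathbb Z^2$, let $E_j(z)$ be the success of the trial with parameters $\eps_j,n_j$. Thus $\P(E_j(z))\asymp n_j^{-1/2}$.

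Let $E=E_j(z)$ and $E'=E_{j'}(z')$, where $j\le j'$ and $|z-z'|>\eps_{j'}$. Let $\Psi$ be the martingale of $z$, and let $\sigma'$ be the starting time of $z'$. By \eqref{e:nice}, at time $\sigma'$ either $z$ has been swallowed or $|Z(z)|\ge10R\,Y(z')$. In the first case $\Psi$ no longer changes. In the second case, on $E'$, the quantity $\log(\Up/S)(z)=\log(|Z(z)|/|g'(z)|)$ oscillates by at most $C$ during the trial of $z'$, because the new hull has radius at most $|Z_{\sigma'}(z)|/10$. So on $E'$, at the end of that trial, $\Psi\le\Psi_{\sigma'}+C$. Optional stopping gives
\[
\P(E\cap E')\le n_j^{-1/2}\,\E[\Psi_\infty;E']\le n_j^{-1/2}\,\E[\Psi_{\sigma'}+C;E']\lesssim(n_jn_{j'})^{-1/2}.
\]
For given $j,z,j'$, at most nine points $z'$ satisfy $|z-z'|\le\eps_{j'}$. For these we use $\P(E')\le n_{j'}^{-1/2}$, which sums over $j'\ge j$ to $O(n_j^{-1/2})$.

Let $\mathcal N$ count the successes with $j$ in a finite range, and let $\cE$ be the sum of $\eps_j^{-2}n_j^{-1/2}$ over that range. We have shown that $\E\mathcal N\asymp\cE$ and $\E\mathcal N^2\lesssim\cE+\cE^2$.

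After a success, $|Z_{\sigma^+}|\le\frac32\exp(-n_j/4+5\sqrt{n_j}+R)\le e^{-n_j/8}$ for large $j$. By scaling, $T_z-\sigma^+\le e^{-n_j/8}$ with conditional probability at least $1/2$. In that case, since $\gamma(T_z)=z\in D_0$,
\[
|\gamma(T_z)-\gamma(\sigma^+)|\ge\tfrac12\Up_{\sigma^+}\ge c\,\eta^{-1}\phi\Big(\log\frac1{T_z-\sigma^+}\Big).
\]
Apply the Paley--Zygmund inequality to the number of such successes, over ranges of $j$ that tend to infinity and have $\cE\ge1$. With probability bounded below independently of $\eta$, such increments occur over arbitrarily short time intervals. Since $D_0$ is filled in finite time, letting $\eta\to0$ gives a bad interval with positive probability. Lemma \ref{l:01} completes the proof of Theorem \ref{thm:mod}. \qed

\section{Further discussion}

\noindent{\bf The origin.} Theorem \ref{thm:besov} covers intervals $[0,b]$ for every $\ka$, whereas Theorem \ref{thm:mod} covers them only for $\ka>1$. For $\ka\le1$ we have $\alpha_*\ge1/2$, and scaling at time $0$ is a separate obstruction. We have not determined the logarithmic correction to $h^{1/2}$ that it produces.

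\medskip
\noindent{\bf Existence of SLE$_8$.} Friz and Tran \cite{FT17} raise the possibility of an analytic construction of the SLE$_8$ trace. Our argument does not give one: it assumes that the trace exists, and Proposition \ref{p:eight} and its application rely on (B1) and (B2).

\end{document}
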